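\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Inv}[1]{{\mathcal{I}}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Permutation representations on Schubert varieties]{A short proof of Tymoczko's theorem on permutation representations on Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof, in every Lie type, that the Weyl group acts on the equivariant cohomology of a Schubert variety with a basis of invariant classes, and acts trivially on its ordinary cohomology. The proof starts from the fact that a connected group acts trivially on ordinary cohomology. This reduces the action of a simple reflection on a Schubert class to a calculation at one fixed point. Neither the Goresky-Kottwitz-MacPherson theorem nor divided difference operators are needed.
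\end{abstract}
\maketitle

\section{Introduction}

A Schubert variety is rarely preserved by the permutation group. J.~Tymoczko showed that the group nevertheless acts on its equivariant and ordinary cohomology, and she identified both representations \cite{T}. This paper proves her theorem directly from the definition of Schubert classes and the Leray-Hirsch theorem. Apart from standard background, the argument is about a page long.

Let $G=GL_n(\C)$ and $W=S_n$. Let $B$, $B^-$, and $T$ be the upper-triangular, lower-triangular, and diagonal subgroups of $G$, and write $[g]$ for the point $gB$ of $G/B$. Each $v\in W$ gives a Schubert variety $X_v=\overline{[Bv]}$ and an opposite Schubert variety $\Omega_v=\overline{[B^-v]}$. The equivariant class of $\Omega_v$ is the Schubert class $\xi^v\in H^*_T(G/B)$. Cohomology has complex coefficients, and we halve all degrees, so that $\xi^v$ has degree $\ell(v)$. We write $R=H^*_T(\mathrm{pt})=\C[t_1,\ldots,t_n]$.

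The maps $[g]\mapsto[u^{-1}g]$ for $u\in W$ induce an action of $W$ on $H^*_T(G/B)$. The main step is to show that the transposition $s_i=(i,i+1)$ acts by
\begin{equation}\label{formula}
s_i\cdot\xi^v=\left\{\begin{array}{ll}
\xi^v & \textup{ if } s_iv>v,\\
\xi^v-\alpha_i\,\xi^{s_iv} & \textup{ if } s_iv<v,
\end{array}\right.
\end{equation}
where $\alpha_i=t_i-t_{i+1}$.

Let $1^d$ be the trivial representation placed in degree $d$. A twisted $R[W]$-module is an $R$-module with a $\C$-linear $W$-action satisfying $u\cdot(fp)=u(f)(u\cdot p)$ for $f\in R$. We write $1_R^d$ for the twisted module that is free over $R$ on one invariant generator of degree $d$. The result is \cite[Theorem 1.1]{T}, stated here together with the construction of the action.

\begin{theorem}\label{main}
Let $w\in S_n$, and let $M_w\subseteq H^*_T(G/B)$ be the $R$-span of the classes $\xi^v$ with $v\leq w$. Then $M_w$ is $S_n$-stable and restricts isomorphically onto $H^*_T(X_w)$. The resulting action on $H^*_T(X_w)$ satisfies Equation \eqref{formula} for the restricted Schubert classes with $v\leq w$, and it descends to $H^*(X_w)$. There are graded isomorphisms
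\begin{enumerate}
\item $H^*_T(X_w)\cong\bigoplus_{v\leq w}1^{\ell(v)}\otimes R$ of $\C[S_n]$-modules, with $S_n$ permuting the variables of $R$;
\item $H^*_T(X_w)\cong\bigoplus_{v\leq w}1_R^{\ell(v)}$ of twisted $R[S_n]$-modules; and
\item $H^*(X_w)\cong\bigoplus_{v\leq w}1^{\ell(v)}$ of $\C[S_n]$-modules.
\end{enumerate}
\end{theorem}

Equation \eqref{formula} has several proofs. M.~Brion obtained it geometrically in equivariant Chow groups \cite[Section 6]{B}, and according to \cite{MNS} it also appears in unpublished notes of D.~Peterson. Mihalcea-Naruse-Su deduce it from the action of the right divided difference operators on Schubert classes and the fact that these operators commute with $W$ \cite[Section 3.2]{MNS}. Tymoczko compares the two sides at all fixed points of length at most $\ell(v)$. Most of her work goes into the points of length exactly $\ell(v)$, where she needs the localizations of Schubert classes at Bruhat covers, and hence an analysis of inversion sets under arbitrary reflections.

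The argument closest to ours is A.~Knutson's \cite[Proposition 2]{K}; see also \cite[Appendix]{KT} for Grassmannians. Knutson describes $H^*_T(G/B)$ by the Goresky-Kottwitz-MacPherson (GKM) conditions \cite{GKM} and checks that $(p-s_i\cdot p)/\alpha_i$ satisfies these conditions whenever $p$ does. He then identifies this class for $p=\xi^v$ by its degree, its support, and its value at $s_iv$.

We keep Knutson's last step and dispense with everything before it. There is no need to divide $p-s_i\cdot p$ by $\alpha_i$. It is enough to know that this class vanishes in ordinary cohomology, which holds because $G$ is connected. That fact is well known and is noted in the introduction of \cite{T}, but the proof there does not use it. Taking it as the starting point is the contribution of this paper. It removes the fixed points of length $\ell(v)$ from consideration, and among the shorter ones only $s_iv$ requires a calculation. The invariant basis is then obtained by averaging, as in \cite{T}, and the same fact shows at once that the averages form a basis.

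Section \ref{background} recalls the background and Section \ref{reps} contains the proof. Both are written for $GL_n(\C)$, but in the language of roots, so that they apply without change to the other Lie types in Section \ref{general}.

\section{Background}\label{background}

\subsection{Permutation statistics}\label{statistics}

The positive roots are $\Phi^+=\{t_i-t_j: i<j\}$, and $\Phi^-=-\Phi^+$. The inversion set of $v\in W$ is $\Inv{v}=\Phi^+\cap v\Phi^-$, which has $\ell(v)$ elements. The $s_i$ generate $W$, and $s_i$ negates $\alpha_i$ and permutes the other positive roots. Length is strictly increasing in the Bruhat order. Either $s_iv<v$ and $\ell(s_iv)=\ell(v)-1$, or $s_iv>v$ and $\ell(s_iv)=\ell(v)+1$. For these facts see \cite[Chapters 1 and 5]{Hu}.

\begin{lemma}\label{inversions}
If $s_iv<v$ then $s_i\Inv{v}=\Inv{s_iv}\sqcup\{-\alpha_i\}$.
\end{lemma}

\begin{proof}
We have $s_i\Inv{v}=s_i\Phi^+\cap s_iv\Phi^-$ and $s_i\Phi^+\subseteq\Phi^+\cup\{-\alpha_i\}$. So the left side is contained in the right side. Both have $\ell(v)$ elements.
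\end{proof}

\subsection{The Borel construction}

Let $E$ be the total space of a universal principal $G$-bundle. For a $T$-variety $Z$, the ring $H^*_T(Z)$ is the cohomology of
\[E\times^TZ=(E\times Z)/\big((yt,z)\sim(y,tz)\big).\]
A character $\lambda$ of $T$ is identified with $c_1(E\times^T\C_\lambda)\in R$. Restriction to a fiber of $E\times^TZ\to E/T$ is a ring homomorphism $H^*_T(Z)\to H^*(Z)$, which we write $p\mapsto\overline{p}$. It sends each polynomial in $R$ to its constant term. We use the following case of \cite[Theorem 4D.1]{Ha}.

\begin{proposition}[Leray-Hirsch]\label{LH}
Let $Z$ be a projective $T$-variety. Homogeneous classes in $H^*_T(Z)$ whose images form a basis of $H^*(Z)$ form an $R$-basis of $H^*_T(Z)$.
\end{proposition}

The $T$-fixed points of $G/B$ are the $[x]$ with $x\in W$. The localization of $p\in H^*_T(G/B)$ at $[x]$ is denoted $p(x)\in R$.

Let $\dot u\in N_G(T)$ represent $u\in W$. Since $\dot u$ normalizes $T$, the rule
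\[\phi_u(y,z)=(y\dot u,\dot u^{-1}z)\]
defines a self-map of $E\times^TG/B$. This map is the identity when $\dot u\in T$, so the $\phi_u$ form a right action of $W$. The action in the introduction is $u\cdot p=\phi_u^*(p)$. It is a left action by graded ring automorphisms.

\begin{lemma}\label{action}
For $u,x\in W$, $f\in R$, and $p\in H^*_T(G/B)$:
\begin{enumerate}
\item $u\cdot(fp)=u(f)(u\cdot p)$;
\item $(u\cdot p)(x)=u\big(p(u^{-1}x)\big)$; and
\item $\overline{u\cdot p}=\overline{p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\phi_u$ covers the map $\psi_u(yT)=y\dot uT$ on $E/T$. The pullback of $E\times^T\C_\lambda$ under $\psi_u$ is $E\times^T\C_{u\lambda}$, so $\psi_u^*(f)=u(f)$. This gives Part 1. Localization at $[x]$ is pullback along the section $\sigma_x(yT)=(y,[x])$, and $\phi_u\sigma_x=\sigma_{u^{-1}x}\psi_u$. This gives Part 2.

For Part 3, fix $y\in E$ and a path $g_\tau$ from the identity to $\dot u$ in the connected group $G$. Then $z\mapsto(yg_\tau,g_\tau^{-1}z)$ is a homotopy from the inclusion of a fiber to the composite of that inclusion with $\phi_u$.
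\end{proof}

Part 2 is the formula for the action in \cite[Corollary 2.10]{T}.

\subsection{A basis for $H^*_T(X_w)$}\label{basis}

We use three textbook facts \cite[Chapters 2--5 and 15]{AF}.
\begin{itemize}
\item The variety $X_w$ is paved by the affine cells $[Bv]$ with $v\leq w$, which have dimension $\ell(v)$. The variety $\Omega_v$ has codimension $\ell(v)$, and its fixed points are the $[x]$ with $x\geq v$.
\item If $\ell(x)=\ell(v)$, the ordinary Schubert class $\overline{\xi^v}$ takes the value $\delta_{vx}$ on the fundamental class of $X_x$.
\item The class of a $T$-stable subvariety of a smooth variety localizes to zero at a fixed point outside the subvariety. At a fixed point where the subvariety is smooth, it localizes to the product of the normal weights.
\end{itemize}
Write $\iota:H^*_T(G/B)\to H^*_T(X_w)$ for restriction.

\begin{lemma}\label{classes}
For $v,w,x\in W$:
\begin{enumerate}
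\item $\xi^v(x)=0$ if $\ell(x)\leq\ell(v)$ and $x\neq v$;
\item $\xi^v(v)=\prod_{\beta\in\Inv{v}}\beta$, which is nonzero; and
\item the classes $\overline{\iota\xi^v}$ with $v\leq w$ form a basis of $H^*(X_w)$, and the classes $\iota\xi^v$ with $v\leq w$ form an $R$-basis of $H^*_T(X_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Part 1 the point $[x]$ is not in $\Omega_v$. For Part 2, the tangent weights of $G/B$ at $[v]$ are $v\Phi^-$. Those of the orbit $[B^-v]$, which is open in $\Omega_v$, are $\Phi^-\cap v\Phi^-$. So the normal weights are $\Inv{v}$. For Part 3, the fundamental classes of the $X_v$ with $v\leq w$ form a basis of $H_*(X_w)$, and the $\overline{\iota\xi^v}$ form the dual basis. Now apply Proposition \ref{LH}.
\end{proof}

When $w$ is the longest element $w_0$, Part 3 says that the $\xi^v$ form an $R$-basis of $H^*_T(G/B)$.

\section{The representations on $H^*_T(X_w)$ and $H^*(X_w)$}\label{reps}

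\subsection{The $S_n$-action on $H^*_T(G/B)$}

A class of degree $d$ is determined by its image in ordinary cohomology and its localizations at the elements of length strictly less than $d$.

\begin{lemma}\label{vanishing}
Let $p\in H^*_T(G/B)$ be homogeneous of degree $d$. If $\overline{p}=0$, and if $p(x)=0$ whenever $\ell(x)<d$, then $p=0$.
\end{lemma}

\begin{proof}
Write $p=\sum c_x\xi^x$ with $c_x\in R$ homogeneous of degree $d-\ell(x)$. Since $\overline{p}=0$, no $c_x$ has a constant term. So $c_x\neq0$ forces $\ell(x)<d$. If $x$ were a shortest element with $c_x\neq0$, Lemma \ref{classes} would give $0=p(x)=c_x\xi^x(x)\neq0$.
\end{proof}

\begin{proposition}\label{simple}
Equation \eqref{formula} holds for every $v$ and $i$.
\end{proposition}

\begin{proof}
Let $p$ be the left side minus the right side. It is homogeneous of degree $\ell(v)$, and $\overline{p}=0$ by Lemma \ref{action}(3). By Lemma \ref{vanishing}, it suffices to show that $p(x)=0$ when $\ell(x)<\ell(v)$. For such $x$ we have $\xi^v(x)=0$, and $(s_i\cdot\xi^v)(x)=s_i\big(\xi^v(s_ix)\big)$ by Lemma \ref{action}(2).

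If $x\neq s_iv$, then $\xi^v(s_ix)$ and $\xi^{s_iv}(x)$ vanish by Lemma \ref{classes}(1), because $\ell(s_ix)\leq\ell(v)$ and $\ell(x)\leq\ell(s_iv)$. So $p(x)=0$.

If $x=s_iv$, then $s_iv<v$, and Lemmas \ref{classes}(2) and \ref{inversions} give
\[p(x)=s_i\Big(\prod_{\beta\in\Inv{v}}\beta\Big)+\alpha_i\prod_{\beta\in\Inv{s_iv}}\beta=0.\qedhere\]
\end{proof}

\subsection{The $S_n$-action on $H^*_T(X_w)$ and $H^*(X_w)$}

\begin{proof}[Proof of Theorem \ref{main}]
If $v\leq w$, both cases of Equation \eqref{formula} give $s_i\cdot\xi^v\in M_w$. So $M_w$ is $W$-stable by Lemma \ref{action}(1). The map $\iota:M_w\to H^*_T(X_w)$ is an isomorphism by Lemma \ref{classes}(3). We transport the action along it, setting $u\cdot\iota(p)=\iota(u\cdot p)$ for $p\in M_w$. The classes $\iota\xi^v$ with $v\leq w$ then satisfy Equation \eqref{formula}, so this is the action of \cite[Proposition 3.7]{T}.

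For $v\leq w$, let
\[\eta^v=\frac{1}{|W|}\sum_{u\in W}u\cdot\xi^v\in M_w.\]
This class is invariant and has degree $\ell(v)$. By Lemma \ref{action}(3), it has the same image in ordinary cohomology as $\xi^v$. Hence the $\iota\eta^v$ map to a basis of $H^*(X_w)$, and by Proposition \ref{LH} they form an $R$-basis of $H^*_T(X_w)$. In this basis the action is
\begin{equation}\label{diagonal}
u\cdot\sum_{v\leq w}f_v\,\iota\eta^v=\sum_{v\leq w}u(f_v)\,\iota\eta^v\qquad(f_v\in R).
\end{equation}
This proves Parts 1 and 2. The surjection $H^*_T(X_w)\to H^*(X_w)$ replaces each $f_v$ by its constant term, which $u$ does not change. So the action descends to the trivial action on $H^*(X_w)$, which has one basis element of degree $\ell(v)$ for each $v\leq w$. This proves Part 3.
\end{proof}

The submodule $M_w$ cannot be bypassed by regarding $H^*_T(X_w)$ as a quotient of $H^*_T(G/B)$. If $w\neq w_0$ then $\iota\xi^{w_0}=0$, while $w_0\cdot\xi^{w_0}$ has nonzero localization at the point $[e]\in X_w$. So the kernel of $\iota$ is not $W$-stable.

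\subsection{Divided difference operators}

The divisibility that is an ingredient of Knutson's proof is now a consequence. For each $f\in R$, the polynomial $f-s_i(f)$ is divisible by $\alpha_i$. By Equation \eqref{diagonal}, the left divided difference operator $D_i(p)=(p-s_i\cdot p)/\alpha_i$ is therefore well defined on $H^*_T(X_w)$. By Equation \eqref{formula}, for $v\leq w$ it sends $\iota\xi^v$ to $\iota\xi^{s_iv}$ if $s_iv<v$, and to zero otherwise.

\section{General Lie type}\label{general}

Now let $G$ be any connected complex reductive group, with opposite Borel subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$, and Weyl group $W=N_G(T)/T$. Let $\Phi^+$ be the roots of $B$, with simple roots $\alpha_i$ and simple reflections $s_i$. The ring $R=H^*_T(\mathrm{pt})$ is the symmetric algebra on the dual of the Lie algebra of $T$, with its natural $W$-action. When $G$ is semisimple, it is the polynomial ring in the simple roots. Define $X_w$, $\xi^v$, $M_w$, and the action of $W$ as before. The following contains \cite[Theorems 4.9 and 4.10]{T}.

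\begin{theorem}
Equation \eqref{formula} holds in $H^*_T(G/B)$. For each $w\in W$, the submodule $M_w$ is $W$-stable and restricts isomorphically onto $H^*_T(X_w)$. For the resulting actions there are graded isomorphisms
\begin{enumerate}
\item $H^*_T(X_w)\cong\bigoplus_{v\leq w}1^{\ell(v)}\otimes R$ of $\C[W]$-modules;
\item $H^*_T(X_w)\cong\bigoplus_{v\leq w}1_R^{\ell(v)}$ of twisted $R[W]$-modules; and
\item $H^*(X_w)\cong\bigoplus_{v\leq w}1^{\ell(v)}$ of $\C[W]$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
No proof above uses matrices or the variables $t_i$. They use that $G$ is connected and $W$ is finite, the facts about roots and length that open Section \ref{statistics}, and the standard description of the fixed points, tangent weights, and Schubert cells of $G/B$, including the facts that open Section \ref{basis}. All of these hold for $G$, by the same references. So the proofs apply word for word.
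\end{proof}

\end{document}
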